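\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}
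\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Convergence Rates for Degenerate Diffusions via Weak Poincaré Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\small\textsc{Abstract}.
We consider stochastic Hamiltonian systems with multiplicative noise whose position and velocity marginals satisfy only weak Poincaré inequalities. We prove essential m-dissipativity of the Kolmogorov operator for locally Lipschitz potentials. We then show that the $L^2$-convergence rate is governed by the sum of the two weak Poincaré functions, where earlier estimates involve products. For power and logarithmic potentials we determine the exact sub-exponential rate in every dimension $d$. It is the rate of the slower of the two reversible marginal diffusions if $d\geq2$, and it can be strictly better if $d=1$. An example shows that some regularity assumption on the position potential is indispensable.
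\end{abstract}

{\small\textbf{Keywords:} Weak hypocoercivity, weak Poincaré inequality, optimal convergence rate, heavy tails, multiplicative noise, essential m-dissipativity}

\section{Introduction and main results}

The $L^2$-approach to hypocoercivity \cite{DMS,GS}, which followed Villani's memoir \cite{Villani}, derives exponential convergence from two Poincaré inequalities, one in position and one in velocity. For heavy-tailed equilibria only the weak Poincaré inequalities of Röckner and Wang \cite{RW} are available. Sub-exponential rates were obtained in \cite{HW,Cao,GW,BDZ,Dietert}, and for multiplicative noise by Bertram and Grothaus \cite{BG}. When both marginals are heavy-tailed, the best rates known to us are those of Brigati, Stoltz, Wang and Wang \cite{BSWW}. In \cite{GW,BG,BSWW} the losses caused by the two marginals multiply. For complementary results, see \cite{BM} on lower bounds in $f$-variation and \cite{CGP} on singular potentials.

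Our setting is that of \cite{BG}. On $E=\R^{d_1}\times\R^{d_2}$ consider
\begin{equation}\label{eq:sde}
\begin{aligned}
\mathrm{d}X_t&=Q\nabla\Psi(Y_t)\dd t,\\
\mathrm{d}Y_t&=\sqrt2\,\Sigma^{1/2}(Y_t)\dd B_t+(\dv\Sigma-\Sigma\nabla\Psi)(Y_t)\dd t-Q^*\nabla\Phi(X_t)\dd t,
\end{aligned}
\end{equation}
where $Q\in\R^{d_1\times d_2}$. The Kolmogorov operator is $L=S-A$, given on $\core=C_c^\infty(\R^{d_1})\otimes C_c^\infty(\R^{d_2})$ by
\[
Sf=\dv_y(\Sigma\nabla_yf)-\Sigma\nabla\Psi\cdot\nabla_yf,\qquad
Af=Q^*\nabla\Phi\cdot\nabla_yf-Q\nabla\Psi\cdot\nabla_xf.
\]
Let $\mu_1\propto\e^{-\Phi}\dd x$ and $\mu_2\propto\e^{-\Psi}\dd y$ be probability measures, $\mu=\mu_1\otimes\mu_2$, and $X=L^2(\mu)$ with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\|f\|_\osc=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$.

The natural conjecture is that \eqref{eq:sde} converges exactly as fast as the slower of the two reversible diffusions associated with $\mu_1$ and $\mu_2$. We prove the upper bound under one regularity condition on $\Phi$ and show that this condition cannot be omitted. For the standard model potentials we prove the matching lower bound in dimension at least two. In dimension one we disprove it and find the true rates.

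The semigroup is constructed under the following conditions.

\begin{ass}[$\Phi$1] $\Phi$ is locally Lipschitz and $\e^{-\Phi}$ is integrable.\end{ass}
\begin{ass}[$\Psi$1] $\Psi$ is locally Lipschitz and $\e^{-\Psi}$ is integrable.\end{ass}
\begin{ass}[$\Sigma$1] $\Sigma$ is locally Lipschitz, each $\Sigma(y)$ is symmetric and positive definite, and $|\Sigma(y)|\leq K\jb{y}^2$ for some $K<\infty$.\end{ass}

\begin{thm}\label{thm:diss}
Assume $(\Phi1)$, $(\Psi1)$, $(\Sigma1)$, and that $|\nabla\Phi|\in L^2(\mu_1)$ or $|\nabla\Psi|\in L^2(\mu_2)$. Then $(L,\core)$ is essentially m-dissipative on $X$. The semigroup $(T_t)_{t\geq0}$ generated by its closure $(L,D(L))$ is sub-Markovian and conservative, and $\mu$ is invariant.
\end{thm}

The quantity of interest is
\[
\cV(t)=\sup\{\Var_\mu(T_tf):\|f\|_\osc\leq1\}.
\]
Let $\alpha_\Phi,\alpha_\Psi:(0,\infty)\to[1,\infty)$ be non-increasing functions such that, for all $r>0$ and all bounded $f\in H^{1,2}_\loc$,
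\begin{equation}\label{eq:wp}
\begin{aligned}
\Var_{\mu_1}(f)&\leq\alpha_\Phi(r)\,\mu_1(|\nabla f|^2)+r\|f\|_\osc^2,\\
\Var_{\mu_2}(f)&\leq\alpha_\Psi(r)\,\mu_2(\nabla f\cdot\Sigma\nabla f)+r\|f\|_\osc^2.
\end{aligned}
\end{equation}
Such functions always exist, by the Poincaré inequality on large balls (see \cite{RW}). By cut-off and mollification it suffices to check \eqref{eq:wp} on $C_b^1$. We need one more condition.

\begin{ass}[$\Phi$2]
There are $\Phi_0\in C^2(\R^{d_1})$, $K<\infty$ and $\theta_1,\theta_2\in[0,1)$ with $4\theta_2<(1-\theta_1)^2$ such that $\Phi-\Phi_0$ is bounded, $|\nabla\Phi|\leq K(1+|\nabla\Phi_0|)$, and
\[
\Delta\Phi_0\leq\theta_1|\nabla\Phi_0|^2+K,\qquad
\nabla^2\Phi_0\geq-(\theta_2|\nabla\Phi_0|^2+K)I.
\]
\end{ass}

It holds with $\Phi_0=\Phi$ if $\Phi\in C^2$ and $|\nabla^2\Phi|\leq C(1+|\nabla\Phi|^s)$ for some $s<2$. It also holds for every globally Lipschitz $\Phi$, with a mollification of $\Phi$ as $\Phi_0$. It implies $|\nabla\Phi|\in L^2(\mu_1)$ by Lemma~\ref{lem:elliptic}, so Theorem~\ref{thm:diss} applies.

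\begin{thm}\label{thm:main}
Assume $(\Phi1)$, $(\Phi2)$, $(\Psi1)$, $(\Sigma1)$, and that $QQ^*$ is invertible. Define $\xi(t)\in(0,1]$ by
\begin{equation}\label{eq:xi}
\int_{\xi(t)}^1\bigl(\alpha_\Phi(r)+\alpha_\Psi(r)\bigr)\frac{\mathrm{d}r}{r}=t.
\end{equation}
Then there are $c_1,c_2\in(0,\infty)$ such that $\cV(t)\leq c_1\xi(c_2t)$ for all $t\geq0$. If $\alpha_\Phi$ and $\alpha_\Psi$ are bounded, then $\Var_\mu(T_tf)\leq C\e^{-ct}\Var_\mu(f)$ for some $c,C\in(0,\infty)$ and all $f\in X$.
\end{thm}

Next we consider the \emph{model potentials} on $\R^d$, with parameters $\delta,\eps,p,q>0$:
\[
\Phi=\jb{x}^\delta\ \text{ or }\ \Phi=(d+p)\log\jb{x},\qquad
\Psi=\jb{y}^\eps\ \text{ or }\ \Psi=(d+q)\log\jb{y}.
\]
We call them power and logarithmic potentials. The symbol $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants for large arguments.

\begin{thm}\label{thm:sharp}
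Let $d_1=d_2=d$ and $Q=I$, and let $\Sigma$ be locally Lipschitz, bounded and uniformly elliptic.
\begin{enumerate}[(i)]
\item If $\Phi$ is logarithmic and $\Psi$ is a power, then $\cV(t)\asymp t^{-p/2}$.
\item If both are logarithmic, then
\[
\cV(t)\asymp t^{-\min(p,q)/2}\ \text{ for }d\geq2,\qquad
\cV(t)\asymp t^{-\min(p/2,\,q)}\ \text{ for }d=1.
\]
\item If $\Phi$ is a power and $\Psi$ is logarithmic, then
\[
\cV(t)\asymp t^{-q/2}\ \text{ for }d\geq2,\qquad
\cV(t)\asymp t^{-q}(\log t)^{q(1-1/\delta)^+}\ \text{ for }d=1.
\]
\item If both are powers and $s=\min(\delta,\eps)<1$, then
\[
-\log\cV(t)\asymp
\begin{cases}
t^{1/\kappa}&\text{if $d=1$ and $\eps<\min(\delta,\frac12)$},\\
(t\log t)^{1/3}&\text{if $d=1$ and $\eps=\frac12<\delta$},\\
t^{s/(2-s)}&\text{otherwise},
\end{cases}
\]
where $\kappa=1+\frac1\eps+\bigl(\frac1\delta-1\bigr)^+\frac{1-2\eps}{1-\eps}$.
\end{enumerate}
\end{thm}

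Without $(\Phi2)$, the functions $\alpha_\Phi$ and $\alpha_\Psi$ imply no rate at all.

\begin{thm}\label{thm:counter}
Let $d_1=d_2=1$, $Q=\Sigma=1$ and $\Psi(y)=y^2/2$. For every positive function $\xi_0$ with $\xi_0(t)\to0$ as $t\to\infty$ there is $\Phi\in C^\infty(\R)$ such that $\mu_1$ satisfies a Poincaré inequality and $\limsup_{t\to\infty}\cV(t)/\xi_0(t)=\infty$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:diss} contains \cite[Theorem 1.1]{BG}. It needs no condition on $\nabla^2\Psi$, no growth condition on $\nabla\Sigma$ or $\nabla\Phi$, and no global ellipticity.
\item The rate in \cite[Theorem 1.2]{BG} is obtained by solving $ct=\alpha_\Phi(r)^2\alpha_\Psi(r/\alpha_\Phi(r)^2)\log\frac1r$ for $r$. There $\Psi$ must be radial up to an affine map and have three derivatives. Theorem~\ref{thm:main} asks only for $(\Psi1)$, and its rate is never worse. If $\xi_\Phi$ and $\xi_\Psi$ are defined by \eqref{eq:xi} with only one of the two summands, then $\xi(t)\leq\max(\xi_\Phi(t/2),\xi_\Psi(t/2))$. These are the rates that \eqref{eq:wp} gives for the two reversible diffusions.
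\item For two powers with $\delta,\eps<1$, and for two logarithmic potentials, the bounds in \cite[Table 1]{BSWW} are
\[
\exp\bigl(-ct^{\delta\eps/(2\delta+2\eps-3\delta\eps)}\bigr)\qquad\text{and}\qquad t^{-pq/(4+2p+2q)}.
\]
Both are strictly weaker than Theorem~\ref{thm:main} for all parameters. For $\delta=\eps=\frac12$, the exponent of $t$ is $\frac1{13}$ in \cite{GW,BG} and $\frac15$ in \cite{BSWW}, and the true value is $\frac13$. For $p=q=2$, the bound $t^{-1/3}$ becomes the true rate $t^{-1}$. When one marginal satisfies a Poincaré inequality, Theorem~\ref{thm:main} reproduces the rates in that table. By Theorem~\ref{thm:sharp}, the sub-exponential ones are optimal for $d\geq2$ but not always for $d=1$.
\item Since $\alpha_\Psi$ involves $\Sigma$, the noise can change the type of convergence. If $\mu_1$ satisfies a Poincaré inequality, $\Psi$ is logarithmic with $q>2$, and $\Sigma=\jb{y}^2I$, then \eqref{eq:weighted} below shows that Theorem~\ref{thm:main} gives exponential convergence.
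\item We prove optimality of \eqref{eq:xi} only for the model potentials, and we give no lower bound in the exponential regime $\delta,\eps\geq1$. We do not claim that $(\Phi2)$ is the weakest possible condition.
\end{enumerate}
\end{remark}

Below, $c$ and $C$ denote positive constants that depend only on $\Phi,\Psi,\Sigma,Q$ and on fixed auxiliary choices.

\section{Essential m-dissipativity of the operator \texorpdfstring{$L$}{L}}

\subsection{Preliminaries}

Put $\Gamma(f,g)=\nabla_yf\cdot\Sigma\nabla_yg$ and $\cE(f,g)=\mu(\Gamma(f,g))$, and abbreviate $\Gamma(f)=\Gamma(f,f)$, $\cE(f)=\cE(f,f)$. Integration by parts gives $\mu(Ag)=0$ for compactly supported $g\in H^{1,2}(E)$. Hence
\begin{equation}\label{eq:ibp}
(Lf,g)=-\cE(f,g)+(f,Ag),\qquad f\in C_c^2(E),\ g\text{ locally Lipschitz}.
\end{equation}
In particular $(Lf,f)=-\cE(f)$, so $(L,\core)$ is dissipative and closable. If $f_n\in\core$ converges to $f$ in graph norm, then $\Sigma^{1/2}\nabla_yf_n$ converges in $L^2(\mu)$. Thus every $f\in D(L)$ has a weak gradient $\nabla_yf$, and $(Lf,f)=-\cE(f)$ remains true.

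\begin{defn}
A locally Lipschitz function $\phi$ on $E$ is \emph{admissible} if $\phi$ and $\Gamma(\phi)$ are bounded and $A\phi\in X$.
\end{defn}

\begin{lem}\label{lem:chain}
Let $\phi$ be admissible, and let $\vartheta\in C^2(\R)$ have bounded first and second derivatives, with $\vartheta(0)=0$. For $f\in D(L)$,
\[
(Lf,\vartheta'(f)\phi)=-\mu\bigl(\vartheta''(f)\Gamma(f)\phi\bigr)-\mu\bigl(\vartheta'(f)\Gamma(f,\phi)\bigr)+(\vartheta(f),A\phi).
\]
\end{lem}
\begin{proof}
For $f\in\core$ this is integration by parts, since $\vartheta'(f)Af=A\vartheta(f)$. Every term passes to the limit along a sequence that converges in graph norm and almost everywhere.
\end{proof}

For bounded $f$ only the values of $\vartheta$ on the range of $f$ matter, so we may also use squares and logarithms.

\subsection{Proof of Theorem \ref{thm:diss}}

Let $u\in X$ be orthogonal to $(I-L)\core$. By approximation it is orthogonal to $(I-L)C_c^\infty(E)$. We show $u=0$ by renormalization in the manner of DiPerna and Lions \cite{DL}. An index $n$ denotes convolution in $x$ with a standard sequence of mollifiers.

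\emph{Step 1: $\nabla_yu\in L^2_\loc$.} The function $v=u\e^{-\Phi-\Psi}\in L^2_\loc$ satisfies, in the sense of distributions,
\[
v-\dv_y(\Sigma\nabla_yv)+Q\nabla\Psi\cdot\nabla_xv=\dv_y(vB),\qquad
B=\Sigma\nabla\Psi+Q^*\nabla\Phi\in L^\infty_\loc.
\]
The coefficients on the left do not depend on $x$, so $v_n$ satisfies the same equation with right-hand side $\dv_y(vB)_n$. Since $\nabla_xv_n\in L^2_\loc$, we have $\dv_y(\Sigma\nabla_yv_n)=g_0+\dv_yg_1$ with $g_0,g_1\in L^2_\loc$.

Fix $n$ and convolve in $y$ with mollifiers $\varrho_k$. As $\Sigma$ is locally Lipschitz, Friedrichs' lemma shows that $\Sigma\nabla_y(\varrho_k*v_n)-\varrho_k*(\Sigma\nabla_yv_n)$ is bounded in $L^2_\loc$. Test with $\zeta^2(\varrho_k*v_n)$, where $\zeta\in C_c^\infty(E)$. Local ellipticity and Young's inequality bound $\zeta\nabla_y(\varrho_k*v_n)$ in $L^2$, uniformly in $k$. Hence $v_n\in H^{1,2}_\loc(E)$.

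Now test the equation for $v_n$ with $\zeta^2v_n$. The transport term equals $-\frac12\int v_n^2\,Q\nabla\Psi\cdot\nabla_x\zeta^2$, which is bounded in $n$, and $(vB)_n$ is bounded in $L^2_\loc$. Therefore $\zeta\nabla_yv_n$ is bounded in $L^2$, which proves the claim.

\emph{Step 2: renormalization.} By Step 1, $\mu(uf+\Gamma(u,f)+uAf)=0$ for all Lipschitz $f$ with compact support. Inserting $f=\e^\Phi g$ and integrating by parts in $y$ gives
\[
\int\bigl(ug+\Gamma(u,g)-u\,Q\nabla\Psi\cdot\nabla_xg-g\,Q^*\nabla\Phi\cdot\nabla_yu\bigr)\dd x\dd\mu_2=0.
\]
Convolve in $x$ and return to the measure $\mu$. Then $u_n\in H^{1,2}_\loc(E)$ satisfies
\[
\mu\bigl(u_nf+\Gamma(u_n,f)-fAu_n\bigr)=\mu(r_nf),\qquad
r_n=(Q^*\nabla\Phi\cdot\nabla_yu)_n-Q^*\nabla\Phi\cdot\nabla_yu_n,
\]
and $r_n\to0$ in $L^2_\loc$. Choose $f=\zeta^2\arctan u_n$ and put $\vartheta(s)=\int_0^s\arctan$. Letting $n\to\infty$, we find
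\[
\mu\Bigl(\zeta^2u\arctan u+\frac{\zeta^2\Gamma(u)}{1+u^2}+2\zeta\arctan(u)\Gamma(u,\zeta)+\vartheta(u)A(\zeta^2)\Bigr)=0.
\]
For $0\leq\zeta\leq1$, Young's inequality and $|\vartheta(u)|\leq2|u|$ yield
\begin{equation}\label{eq:arctan}
\mu(\zeta^2u\arctan u)\leq3\mu\bigl((1+u^2)\Gamma(\zeta)\bigr)+4\|u\|\,\|A\zeta\|.
\end{equation}

\emph{Step 3: removing the cut-off.} Let $\zeta=\eta(|x|/R_1)\eta(|y|/R_2)$ with $R_1,R_2\geq1$, where $\eta$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By $(\Sigma1)$ we have $\Gamma(\zeta)\leq C\one_{\{|y|\geq R_2\}}$. Moreover
\[
\|A\zeta\|\leq CR_2^{-1}\|\one_{\{|x|\leq2R_1\}}\nabla\Phi\|+CR_1^{-1}\|\one_{\{|y|\leq2R_2\}}\nabla\Psi\|.
\]
If $|\nabla\Phi|\in L^2(\mu_1)$, let first $R_1\to\infty$ and then $R_2\to\infty$. If $|\nabla\Psi|\in L^2(\mu_2)$, use the opposite order. In both cases \eqref{eq:arctan} gives $u=0$, so $(L,\core)$ is essentially m-dissipative.

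\emph{Step 4: properties of the semigroup.} By \eqref{eq:ibp} we have $L^*1=0$, so $\mu$ is invariant. A Hilbert space contraction and its adjoint have the same fixed vectors, so $T_t1=1$. Lemma~\ref{lem:chain} with $\phi=1$ gives $\mu(\vartheta(T_tf))\leq\mu(\vartheta(f))$ for convex $\vartheta$ and $f\in D(L)$, and then by density for $f\in X$. Take $\vartheta\geq0$ vanishing exactly on $(-\infty,1]$. Then $f\leq1$ implies $T_tf\leq1$, which gives the sub-Markov property. \qed

Consequently a bounded $f$ is the limit in $X$ of the functions $n(n-L)^{-1}f\in D(L)$, which have the same mean and respect the bounds of $f$. We use this to reduce estimates to bounded elements of $D(L)$.

\section{Weak hypocoercivity with localized velocity averages}\label{sec:hypo}

Let the hypotheses of Theorem~\ref{thm:main} hold. We use a functional of the type introduced in \cite{DMS}, but replace both the density and the flux by averages over a fixed ball of velocities. The hypocoercive estimate then needs only the Poincaré inequality on that ball. The inequalities \eqref{eq:wp} enter once, at the end. Compactly supported velocity test functions with similar moment conditions appear in Dietert's work \cite{Dietert}, where the density is the full velocity average.

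Let $\mu_0\propto\e^{-\Phi_0}\dd x$ be a probability measure. It is comparable to $\mu_1$. Write $\|\cdot\|_0$ for the norm of $L^2(\mu_0)$ and $\|\cdot\|_1$ for the norm of $H^{1,2}(\mu_0)$, in which $C_c^\infty$ is dense. Let $\nabla^*=-\dv+\nabla\Phi_0\,\cdot$ and $G=-\nabla^*\nabla$. The operator $G$ is essentially self-adjoint on $C_c^\infty$ and has a Markovian resolvent. This is well known, and it is also the proof of Theorem~\ref{thm:diss} with the variable $x$ absent.

The first lemma is a variant of estimates in \cite[Lemma A.24]{Villani} and \cite{DMS,BFLS}.

\begin{lem}\label{lem:elliptic}
For $g\in H^{1,2}(\mu_0)$ and $\psi\in D(G)$,
\[
\|g\nabla\Phi_0\|_0\leq C\|g\|_1,\qquad
\sum_i\|\partial_i\psi\|_1^2\leq C\bigl(\|\nabla\psi\|_0^2+\|G\psi\|_0^2\bigr).
\]
\end{lem}
\begin{proof}
It suffices to treat $g,\psi\in C_c^\infty$. We have $\|g\nabla\Phi_0\|_0^2=\mu_0(g^2\Delta\Phi_0+2g\nabla g\cdot\nabla\Phi_0)$. By $(\Phi2)$ and Young's inequality,
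\[
\|g\nabla\Phi_0\|_0^2\leq4(1-\theta_1)^{-2}\|\nabla g\|_0^2+C\|g\|_0^2.
\]
Apply this to each $g=\partial_i\psi$ in Bochner's identity:
\[
\|G\psi\|_0^2=\|\nabla^2\psi\|_0^2+\mu_0(\nabla\psi\cdot\nabla^2\Phi_0\nabla\psi)
\geq\Bigl(1-\frac{4\theta_2}{(1-\theta_1)^2}\Bigr)\|\nabla^2\psi\|_0^2-C\|\nabla\psi\|_0^2.\qedhere
\]
\end{proof}

The locally bounded functions $1,\partial_1\Psi,\dots,\partial_{d_2}\Psi$ are linearly independent. Otherwise $\Psi$ would be affine on all lines in some direction, and $\e^{-\Psi}$ would not be integrable. As $Q$ is surjective, there are a ball $B$ and $\chi,\chi_1,\dots,\chi_{d_1}\in C_c^\infty(B)$ with
\begin{equation}\label{eq:chi}
\mu_2(\chi)=1,\quad\mu_2(\chi\nabla\Psi)=0,\qquad
\mu_2(\chi_i)=0,\quad Q\mu_2(\chi_i\nabla\Psi)=e_i.
\end{equation}
These functions may change sign.

\begin{defn}
For $f\in X$ and $v\in C_c^\infty(B)$ let $\Pi_vf(x)=\int f(x,y)v(y)\mu_2(\mathrm{d}y)$. Set
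\[
\rho=\Pi_\chi f,\quad j=(\Pi_{\chi_i}f)_i,\quad\psi=(I-G)^{-1}\rho,\quad
\cN(f)=\|\nabla\psi\|_0^2+\|G\psi\|_0^2.
\]
For $f\in D(L)$ set $\cD(f)=\cE(f)+\cN(f)$.
\end{defn}

Neither $f-\rho$ nor $j$ changes when a function of $x$ is added to $f$. The Poincaré inequality on $B$ therefore gives
\begin{equation}\label{eq:local}
\|(f-\rho)\one_{\{y\in B\}}\|^2+\|j\|_0^2\leq C\cE(f),\qquad f\in D(L).
\end{equation}

\begin{lem}\label{lem:moment}
Let $v\in\{\chi,\chi_1,\dots,\chi_{d_1}\}$ and $\ell_v=Q\mu_2(v\nabla\Psi)\in\R^{d_1}$. For $f\in D(L)$ and $g\in H^{1,2}(\mu_0)$,
\[
\bigl|\mu_0(g\,\Pi_vLf)-\mu_0(\rho\,\nabla^*(g\ell_v))\bigr|\leq C\cE(f)^{1/2}\|g\|_1.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:elliptic} we may assume $g\in C_c^\infty$. The density $\nu=\mathrm{d}\mu_0/\mathrm{d}\mu_1$ is bounded, and $\nabla\nu=\nu(\nabla\Phi-\nabla\Phi_0)$. The function $\phi=\nu(x)g(x)v(y)$ is admissible, so
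\[
\mu_0(g\,\Pi_vLf)=(Lf,\phi)=-\cE(f,\phi)+(f-\rho,A\phi)+(\rho,A\phi).
\]
By $(\Phi2)$,
\[
|\nabla_y\phi|+|A\phi|\leq C\one_{\{y\in B\}}\bigl(|\nabla g|+(1+|\nabla\Phi_0|)|g|\bigr).
\]
Hence \eqref{eq:local} and Lemma~\ref{lem:elliptic} bound the first two terms by $C\cE(f)^{1/2}\|g\|_1$. For the third, $\mu_2(\nabla v)=\mu_2(v\nabla\Psi)$ gives
\[
\int A\phi\dd\mu_2=\bigl(\nu g\nabla\Phi-\nabla(\nu g)\bigr)\cdot\ell_v=\nu\,\nabla^*(g\ell_v).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:functional}
There is a bounded quadratic form $\cH$ on $X$ with $\Var_\mu\leq\cH\leq C\Var_\mu$ such that
\[
\tfrac{\mathrm{d}}{\mathrm{d}t}\cH(T_tf)\leq-\cD(T_tf),\qquad f\in D(L).
\]
\end{prop}
\begin{proof}
The quadratic form $\mathcal B(f)=\mu_0(j\cdot\nabla\psi)$ is bounded on $X$ and does not change when constants are added to $f$. Thus $|\mathcal B|\leq C\Var_\mu$. Let $h=T_tf$, and let $\rho,j,\psi,\cE,\cN$ refer to $h$. With $\dot\psi=(I-G)^{-1}\Pi_\chi Lh$ we have
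\[
\tfrac{\mathrm{d}}{\mathrm{d}t}\mathcal B(h)=\sum_i\mu_0(\partial_i\psi\,\Pi_{\chi_i}Lh)+\mu_0(j\cdot\nabla\dot\psi).
\]
Since $\ell_{\chi_i}=e_i$, Lemmas~\ref{lem:moment} and~\ref{lem:elliptic} show that the sum differs from $\mu_0(\rho\,\nabla^*\nabla\psi)=\cN$ by at most $C\cE^{1/2}\cN^{1/2}$. Since $\ell_\chi=0$, Lemma~\ref{lem:moment} also gives
\[
\|\dot\psi\|_1^2=\mu_0(\dot\psi\,\Pi_\chi Lh)\leq C\cE^{1/2}\|\dot\psi\|_1.
\]
With \eqref{eq:local} it follows that $|\mu_0(j\cdot\nabla\dot\psi)|\leq C\cE$. Therefore $\frac{\mathrm{d}}{\mathrm{d}t}\mathcal B(h)\geq\frac12\cN-C\cE$. As $\frac{\mathrm{d}}{\mathrm{d}t}\Var_\mu(h)=-2\cE$, we can take $\cH=K\Var_\mu-2\mathcal B$ with $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\alpha=\alpha_\Phi+\alpha_\Psi$ and let $h\in D(L)$ be bounded. Split
\begin{equation}\label{eq:split}
h=(h-\rho)+(\rho-\psi)+\psi.
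\end{equation}
For almost every $x$ we have $\mu_2((h-\rho)^2)\leq(1+\|\chi\|_{L^2(\mu_2)})^2\Var_{\mu_2}(h(x,\cdot))$. So \eqref{eq:wp} gives
\[
\|h-\rho\|^2\leq C\bigl(\alpha_\Psi(r)\cE(h)+r\|h\|_\osc^2\bigr).
\]
Next, $\rho-\psi=-G\psi$, so $\|\rho-\psi\|^2\leq C\cN(h)$. Finally, $\|\psi\|_\osc\leq\|\rho\|_\osc\leq\mu_2(|\chi|)\|h\|_\osc$, so
\[
\Var_{\mu_1}(\psi)\leq C\bigl(\alpha_\Phi(r)\cN(h)+r\|h\|_\osc^2\bigr).
\]
Adding these estimates, we obtain a constant $C_1$ with $\cH\leq C_1\Var_\mu$ and
\begin{equation}\label{eq:sum}
\cH(h)\leq C_1\bigl(\alpha(r)\cD(h)+r\|h\|_\osc^2\bigr),\qquad r>0.
\end{equation}

Let $f\in D(L)$ with $\|f\|_\osc\leq1$. As in Nash's argument and in \cite{ALPW}, we let $r$ vary with the solution: $r(t)=\cH(T_tf)/(2C_1)\leq1$. As long as $r(t)>0$, \eqref{eq:sum} gives $\cD(T_tf)\geq r(t)/\alpha(r(t))$. By Proposition~\ref{prop:functional}, $r'\leq-r/(2C_1\alpha(r))$. Integration yields
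\[
\int_{r(t)}^1\alpha(s)\frac{\mathrm{d}s}{s}\geq\frac{t}{2C_1},
\]
that is, $r(t)\leq\xi(t/(2C_1))$. This proves the first assertion. If $\alpha$ is bounded, let $r\to0$ in \eqref{eq:sum} and use Gronwall's lemma and density.
\end{proof}

\section{Model potentials and lower bounds}\label{sec:lower}

In this section and the next, $d_1=d_2=d$, $Q=I$, and $\Sigma$ is bounded and uniformly elliptic. We write $H=\Phi+\Psi$, so that $AH=0$. For power potentials we put $a=1/\delta$ and $b=1/\eps$.

\subsection{Upper bounds}

The model potentials satisfy $(\Phi2)$ with $\Phi_0=\Phi$. Let $w_\Phi=\jb{x}^{-2(1-\delta)^+}$ if $\Phi$ is a power and $w_\Phi=\jb{x}^{-2}$ if $\Phi$ is logarithmic. Define $w_\Psi$ likewise. We use the weighted Poincaré inequality
\begin{equation}\label{eq:weighted}
\inf_{s\in\R}\mu_1\bigl(w_\Phi(f-s)^2\bigr)\leq C\mu_1(|\nabla f|^2),\qquad f\in H^{1,2}_\loc\text{ bounded},
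\end{equation}
and its analogue for $\Psi$. For $\delta\geq1$ this is the usual Poincaré inequality. For the other cases see \cite{BBDGV,CGGR} and the examples following \cite[Assumption 1]{BSWW}.

The infimum is attained at a weighted mean of $f$. Hence, for all $\tau>0$,
\[
\Var_{\mu_1}(f)\leq C\tau\mu_1(|\nabla f|^2)+\mu_1(w_\Phi<1/\tau)\|f\|_\osc^2.
\]
So we may take $\alpha_\Phi(r)=C(1+\log^+\frac1r)^{2(a-1)^+}$ for a power and $\alpha_\Phi(r)=C(1+r^{-2/p})$ for a logarithmic potential, and likewise for $\Psi$. The corresponding rates $\xi_\Phi$ are at most $C\exp(-ct^{\delta/(2-\delta)})$ for $\delta<1$, $C\e^{-ct}$ for $\delta\geq1$, and $Ct^{-p/2}$. Theorem~\ref{thm:main} now gives all upper bounds in Theorem~\ref{thm:sharp}, except in two cases:
\begin{enumerate}[(A)]
\item $d=1$, $\Psi$ is logarithmic, and $\Phi$ is a power or is logarithmic with $p>q$.
\item $d=1$, both potentials are powers, $\eps\leq\frac12$ and $\eps<\delta$.
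\end{enumerate}
These are treated in Section~\ref{sec:one}.

\subsection{A general lower bound}

The next lemma is a semigroup form of the entropy lower bound of Donsker and Varadhan \cite{DV}. It holds whenever Theorem~\ref{thm:diss} applies.

\begin{lem}\label{lem:DV}
Let $F\geq0$ be admissible and non-zero. Let $W\in L^2(\mu;\R^d)$ satisfy $(A(F^2),g)=2\mu(FW\cdot\nabla_yg)$ for all $g\in C_c^1(E)$. Then
\[
\cV(t)\geq\frac{\|F\|^2}{\|F\|_\infty^2}\Bigl[\bigl(\e^{-\lambda_Ft}-\mu(F>0)\bigr)^+\Bigr]^2,\qquad
\lambda_F=\frac{C\,\mu(|\nabla_yF|^2+|W|^2)}{\|F\|^2},
\]
where $C$ depends only on $\Sigma$.
\end{lem}
\begin{proof}
Let $f\in D(L)$ be bounded and non-negative, let $\sigma>0$, and put $h=T_tf+\sigma$. Apply Lemma~\ref{lem:chain} with $\phi=F^2$ and $\vartheta(s)=\log(1+s/\sigma)$. The identity defining $W$ extends by closure to $g=\vartheta(T_tf)$. Completing the square, we get
\begin{align*}
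\frac{\mathrm{d}}{\mathrm{d}t}\mu(F^2\log h)
&=\mu\Bigl(\frac{F^2\Gamma(h)}{h^2}-\frac{2F\Gamma(h,F)}{h}+\frac{2FW\cdot\nabla_yh}{h}\Bigr)\\
&\geq-\mu\bigl(|\Sigma^{1/2}\nabla_yF-\Sigma^{-1/2}W|^2\bigr)\geq-\lambda_F\|F\|^2.
\end{align*}
Integrate in time and let $f\to F$. This gives $\mu(F^2\log((T_tF+\sigma)/F))\geq-\lambda_Ft\|F\|^2$. Apply Jensen's inequality for the probability measure $F^2\mu/\|F\|^2$ and let $\sigma\to0$. The result is $(T_tF,F)\geq\e^{-\lambda_Ft}\|F\|^2$. The claim follows from
\begin{equation}\label{eq:cov}
\Var_\mu(T_tF)^{1/2}\|F\|\geq(T_tF,F)-\mu(F)^2\geq(T_tF,F)-\mu(F>0)\|F\|^2.\qedhere
\end{equation}
\end{proof}

We can take $W=0$ if $AF=0$, and $W=-\nabla F$ if $F$ depends only on $x$. For power potentials we use functions $F$ depending on a large parameter $M$, with $\mu(F>0)\leq C\e^{-M/2}$, $\|F\|_\infty^2\leq\e^{5M}$ and $\|F\|\geq c$. For these, the lemma gives
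\begin{equation}\label{eq:stretched}
\cV(t)\geq\e^{-6M}\qquad\text{whenever }\lambda_Ft\leq M/4.
\end{equation}

\subsection{Test functions}\label{sec:test}

Fix $\zeta\in C_c^\infty((1,4))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[2,3]$. The parameters $R$ and $M$ are large.

\emph{Logarithmic $\Phi$.} For $F=\zeta(|x|/R)$ we have $\|F\|^2\asymp\mu(F>0)\asymp R^{-p}$ and $\lambda_F\leq CR^{-2}$. Taking $R=\sqrt t$ gives $\cV(t)\geq ct^{-p/2}$.

\emph{Power $\Phi$ with $\delta<1$.} For $F=\zeta(\Phi/M)\e^{\Phi/2}$ we have $\|F\|^2\asymp M^{da}$ and $|\nabla F|^2\leq CM^{2-2a}\e^\Phi\one_{\{\Phi\leq4M\}}$. So $\lambda_F\leq CM^{2-2a}$, and \eqref{eq:stretched} gives $-\log\cV(t)\leq Ct^{\delta/(2-\delta)}$.

\emph{Two powers with $\eps<1$ and $d+2\eps>2$.} For $F=\zeta(H/M)\e^{H/2}$ we have $AF=0$ and $\|F\|^2\asymp M^{da+db}$. Hence
\[
\lambda_F\leq CM^{-db}\int_{|y|\leq(4M)^b}\jb{y}^{2\eps-2}\dd y\leq CM^{2-2b},
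\]
and \eqref{eq:stretched} gives $-\log\cV(t)\leq Ct^{\eps/(2-\eps)}$.

\emph{Logarithmic $\Psi$ and $d\geq2$, where $\Phi$ is a power or $p>q$.} Both potentials are radial, so $A$ annihilates the angular momentum $|x\wedge y|=(|x|^2|y|^2-(x\cdot y)^2)^{1/2}$. Let $\zeta_1,\zeta_2$ be smooth with values in $[0,1]$, such that $\zeta_1=1$ on $(-\infty,-1]$, $\zeta_1=0$ on $[0,\infty)$, $\zeta_2=0$ on $[0,\frac12]$ and $\zeta_2=1$ on $[1,\infty)$. Put
\[
F=\zeta_1\bigl(H-(d+q)\log R-K\bigr)\,\zeta_2(|x\wedge y|/R),
\]
so that $AF=0$. If the constant $K$ is large, then $F=1$ whenever $1\leq|x|\leq2$, $2R\leq|y|\leq3R$, and the angle between $x$ and $y$ lies in $[\frac\pi4,\frac{3\pi}4]$. Thus $\|F\|^2\geq cR^{-q}$.

On the support of $F$ we have $|x||y|\geq R/2$ and $\Phi(x)+(d+q)\log(|y|/R)\leq K$. It follows that $\Phi(x)-(d+q)\log(2|x|)\leq K$, so $|x|\leq C$, and then $|y|\asymp R$. Therefore $|\nabla_yF|\leq C/R$, $\mu(F>0)\leq CR^{-q}$ and $\lambda_F\leq CR^{-2}$. Taking $R=\sqrt t$ gives $\cV(t)\geq ct^{-q/2}$.

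This proves Theorem~\ref{thm:sharp} outside the cases (A) and (B).

\subsection{Proof of Theorem \ref{thm:counter}}

A sufficiently thin barrier hardly affects the Poincaré inequality, but it reflects every Hamiltonian orbit of lower energy. Fix $\beta\in C_c^\infty((-1,1))$ with $0\leq\beta\leq1=\beta(0)$. For numbers $M_n\geq n+4$ put
\[
\Phi(x)=\jb{x}+\sum_{n\geq1}M_n\,\beta\bigl(4\e^{M_n}(x-n)\bigr).
\]
The constants below do not depend on the $M_n$. In particular, $\int\e^{-\Phi}\dd x$ lies between two such constants. Theorem~\ref{thm:diss} applies because $\Psi'\in L^2(\mu_2)$.

The $n$-th barrier contributes at most $C\e^n$ to the integral of $\e^\Phi$. Hence
\[
\sup_{x>0}\int_x^\infty\e^{-\Phi}\int_0^x\e^{\Phi}<\infty,
\]
and the same holds on the negative half-line. By Muckenhoupt's criterion \cite{Muck}, $\mu_1$ satisfies a Poincaré inequality.

With $\zeta_1$ as above, let $F=\one_{\{x>n\}}\zeta_1(H-M_n)$. Since $H>M_n$ on the line $x=n$, the function $F$ is smooth with compact support, and $AF=0$. It equals $1$ on $[n+\frac14,n+\frac12]\times[-1,1]$. Thus $\|F\|^2\geq c\e^{-n}$ and $\mu(F>0)\leq C\e^{-n}$. Also
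\[
\cE(F)\leq C\e^{-M_n}\int_{\{H\leq M_n\}}y^2\dd x\dd y\leq CM_n^{5/2}\e^{-M_n}.
\]
For $t_n=\e^{M_n-n}M_n^{-5/2}$ we get $\lambda_Ft_n\leq C$. By Lemma~\ref{lem:DV}, $\cV(t_n)\geq c\e^{-n}$ for large $n$. It remains to choose $M_n$ so large that $t_n\geq n$ and $\xi_0(t_n)\leq\e^{-2n}$. \qed

\section{Dimension one}\label{sec:one}

For $d=1$ every Hamiltonian orbit crosses the line $y=0$, near which the dissipation is strongest. We exploit this by adding to $\cH$ a weighted $L^2$-norm whose weight is monotone along the rest of the orbit. Weighted norms were combined with the method of \cite{DMS} in \cite{CHSG}, in the exponential regime.

\subsection{Weighted functionals}

Let $w(x,y)=\min(w_\Phi(x),w_\Psi(y))\leq1$. Throughout this section, $h\in D(L)$ satisfies $\mu(h)=0$ and $\|h\|_\infty\leq1$.

\begin{lem}\label{lem:hardy}
There is $\bar h\in\R$ with $\mu(w(h-\bar h)^2)\leq C\cD(h)$. For every $\eta>0$ it satisfies $\bar h^2\leq C_\eta\cD(h)+\eta\|h\|^2$. If both potentials are powers, then $\mu(wh^2)\leq C\cD(h)$.
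\end{lem}
\begin{proof}
Use \eqref{eq:split}. Since $\chi$ has compact support, for every $s\in\R$ and almost every $x$ we have $(\rho-s)^2\leq C\mu_2(w_\Psi(h-s)^2)$. So \eqref{eq:weighted} for $\Psi$ gives $\mu(w_\Psi(h-\rho)^2)\leq C\cE(h)$. Further, $\|\rho-\psi\|^2\leq\cN(h)$, and \eqref{eq:weighted} provides $\bar h$ with $\mu_1(w_\Phi(\psi-\bar h)^2)\leq C\cN(h)$. This proves the first claim. For any measurable set $K\subset E$,
\[
|\bar h|=|\mu(h-\bar h)|\leq C\mu(w^{-1}\one_K)^{1/2}\cD(h)^{1/2}+\mu(K^c)^{1/2}(\|h\|+|\bar h|).
\]
Take a large compact set $K$ for the second claim, and $K=E$ for the third.
\end{proof}

For admissible $\phi\geq1$, Lemma~\ref{lem:chain} with $\vartheta(s)=s^2$ and Young's inequality give
\begin{equation}\label{eq:phi}
2(Lh,\phi h)\leq-\mu(\phi\Gamma(h))+\mu\bigl(h^2(A\phi+\Gamma(\phi)/\phi)\bigr).
\end{equation}

\begin{lem}\label{lem:weight}
Let $\phi\geq1$ be admissible and $\tau,K,\eta>0$. Suppose that for all $h$ as above,
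\[
2(Lh,\phi h)\leq-\tau^{-1}\bigl(\mu(\phi h^2)-\eta\bigr)+K\cD(h).
\]
Then every $f$ with $\mu(f)=0$ and $\|f\|_\infty\leq1$ satisfies
\[
\|T_tf\|^2\leq C\e^{-ct/\tau}\mu(\phi f^2)+C\eta,
\]
where $c$ and $C$ may depend on $K$ but not on $\phi,\tau,\eta$.
\end{lem}
\begin{proof}
We may assume $f\in D(L)$. For $h=T_tf$, the function $\mathcal G=\mu(\phi h^2)+K\cH(h)$ is comparable to $\mu(\phi h^2)$. By Proposition~\ref{prop:functional} it satisfies $\mathcal G'\leq-\tau^{-1}(c\mathcal G-\eta)$.
\end{proof}

Fix a smooth function $\zeta_0$ with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$.

\subsection{Case (A): logarithmic kinetic energy}

If $\Phi$ is a power, put $\sigma=q$, $\beta(x)=\jb{x}^{(\delta-1)^+}$ and $B(\tau)=(\log\tau)^{(1-a)^+}$. If $\Phi$ is logarithmic, put $\sigma=\min(p/2,q)$ and $\beta=B=1$. We must show $\cV(t)\asymp(t/B(t))^{-\sigma}$.

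\emph{Upper bound.} Let $\ell=w_\Phi^{-1/2}\geq1$, so that $|\ell'|\leq C$ and $|\Phi'|\leq C\beta/\ell$. Define
\[
\bar k=\e^{\Phi/(1+q)},\qquad k(x)=\frac{\bar k(x)}{1+q}\int_0^x\frac{\mathrm{d}s}{\bar k(s)}.
\]
In case (A) the function $1/\bar k$ is integrable, so $|k|\leq C\bar k$ and $\mu_1(|k|^q)<\infty$. Since $(1+q)k'=1+\Phi'k$ and $y\Psi'=(1+q)(1-\jb{y}^{-2})$, we have
\begin{equation}\label{eq:yk}
A(yk)=-1+(1+\Phi'k)\jb{y}^{-2}.
\end{equation}
For $\tau\geq3$ set $g(z)=z/\jb{z}$ and
\[
z=\frac{yk(x)}{\tau},\qquad m=g(z)\zeta_0(y/\ell),\qquad
u_0=\frac{\beta}{y^2}\min\Bigl(1,\frac{|y|\bar k}{\tau}\Bigr)\one_{\{|y|\geq\ell\}}.
\]
Note that $|g(z)|+|zg'(z)|\leq2\min(1,|z|)$. On $\{|y|\geq\ell\}$ we therefore have
\begin{gather*}
\tau^{-1}g'(z)|1+\Phi'k|\leq\tau^{-1}+C\beta|z|g'(z)\leq Cy^2u_0,\\
|A[\zeta_0(y/\ell)]|\leq C\beta y^{-2},\qquad|y\,\partial_ym|\leq C\min(1,|z|).
\end{gather*}
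Together with \eqref{eq:yk} this gives
\[
Am+\Gamma(m)\leq-\tau^{-1}\zeta_0(y/\ell)g'(z)+Cu_0.
\]
Moreover $u_0\leq2\beta w$. Integrating first in $y$, we also get
\[
\mu(u_0)\leq\frac C\tau\int\beta\,\e^{-q\Phi/(1+q)}\ell^{-1-q}\dd x\leq\frac C\tau.
\]

Write $B=B(\tau)\geq1$. The function $\phi=2+m/B$ is admissible and takes values in $[1,3]$. On $\Omega=\{|y|\geq2\ell,\ |z|\leq1\}$ we have $\zeta_0(y/\ell)g'(z)\geq\frac13$. Hence
\[
A\phi+\Gamma(\phi)/\phi\leq-\frac1{3\tau B}+u+v,
\]
where, for a constant $C_0\geq1$,
\[
u=\frac{Cu_0}{B}\one_{\{\beta\leq C_0B\}}+\frac{\one_{\{w\geq1/\tau\}}}{3\tau B},\qquad
v=\frac{Cu_0}{B}\one_{\{\beta>C_0B\}}+\frac{\one_{\{w<1/\tau\}\setminus\Omega}}{3\tau B}.
\]
We have $u\leq Cw$ and $\mu(u)\leq C/(\tau B)$. Lemma~\ref{lem:hardy} therefore gives
\[
\mu(uh^2)\leq2\mu(u(h-\bar h)^2)+2\mu(u)\bar h^2\leq C\cD(h)+\frac{\|h\|^2}{6\tau B}.
\]

We next estimate $\mu(v)$. The set $\{\beta>C_0B\}$ is empty unless $\Phi$ is a power with $\delta>1$. In that case it equals $\{\Phi>C_0^{\delta/(\delta-1)}\log\tau\}$. For large $C_0$, the integral of $u_0\leq2\beta$ over it is at most $C\tau^{-1-q}$. The set $\{w<1/\tau\}\setminus\Omega$ is contained in $\{5\ell^2>\tau\}\cup\{|yk|>\tau\}$. Its measure is at most $C\tau^{-\sigma}+C\tau^{-q}\mu_1(|k|^q)$. Thus $\mu(v)\leq C\tau^{-\sigma}/(\tau B)$.

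By \eqref{eq:phi}, Lemma~\ref{lem:weight} applies with $18\tau B$ in place of $\tau$ and $\eta=C\tau^{-\sigma}$. Applying it to $T_tf-\mu(f)$, where $\|f\|_\osc\leq1$, we obtain
\[
\cV(2t)\leq C\e^{-ct/(\tau B(\tau))}\cV(t)+C\tau^{-\sigma}.
\]
Choose $\tau=t/(nB(t))$ with a fixed $n\geq1$. For large $t$, the function $V(t)=(t/B(t))^\sigma\cV(t)$ then satisfies $V(2t)\leq2^\sigma C\e^{-cn}V(t)+Cn^\sigma$. If $n$ is so large that $2^\sigma C\e^{-cn}\leq\frac12$, iteration shows that $V$ is bounded on $[3,\infty)$.

\emph{Lower bound.} For logarithmic $\Phi$, the bound $ct^{-p/2}$ was proved in Section~\ref{sec:test}. Now let $F=\zeta(y/R)$. Then $\|F\|^2\asymp R^{-q}$ and $\cE(F)^{1/2}+\|AF\|\leq CR^{-1}\|F\|$. For $f\in D(L)$ we have
\[
\tfrac{\mathrm{d}}{\mathrm{d}t}(T_tf,F)=-\cE(T_tf,F)+(T_tf,AF),\qquad\int_0^\infty\cE(T_tf)\dd t\leq\|f\|^2.
\]
Integrating and letting $f\to F$, we get
\[
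(T_tF,F)\geq\|F\|^2\bigl(1-C(\sqrt t+t)/R\bigr).
\]
Taking $R$ to be a large multiple of $t$ and using \eqref{eq:cov} gives $\cV(t)\geq ct^{-q}$.

It remains to obtain the logarithmic factor when $\delta>1$. Let $M=(1+q)\log R$ and $F=\zeta(H-M)$. Then $AF=0$ and $\mu(F>0)\to0$ as $R\to\infty$. The region $|x|\leq1$ alone gives $\|F\|^2\geq cR^{-q}$. The length of $\{x:M\leq H(x,y)\leq M+4\}$ is bounded uniformly in $y$, and it is at most $CM^{a-1}$ if $\Psi(y)\leq M/2$. Hence
\[
\cE(F)\leq C\e^{-M}\Bigl(M^{a-1}+\int_{\{\Psi>M/2\}}\Psi'^2\dd y\Bigr)\leq\frac{CR^{-1-q}}{B(R)}.
\]
So $\lambda_F\leq C/(RB(R))$. Lemma~\ref{lem:DV} with $t=RB(R)$ gives $\cV(t)\geq c(t/B(t))^{-q}$. \qed

\subsection{Case (B): two power potentials}

Here $b\geq2$ and $b>a$. Put
\[
\gamma=\frac{(a-1)^+}{b-1}\in[0,1),\qquad
I(s)=\begin{cases}s^{-\gamma(b-2)},&b>2,\\ \log(1+s),&b=2,\end{cases}\qquad
\lambda(s)=s^{-b}I(s).
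\]
The function $\lambda$ is decreasing on $[1,\infty)$, and $I(s)\asymp\int_{s^{\gamma b}}^{s^b}r^{2\eps-2}\dd r$. Note also that $w_\Phi=\Phi^{-2\gamma(b-1)}$ and $w_\Psi=\Psi^{-2(b-1)}$.

We show that $-\log\cV(t)\asymp M$, where $M$ is defined by $t=M/\lambda(M)$. This is the assertion: $M/\lambda(M)$ equals $M^\kappa$ if $b>2$, and $M^3/\log(1+M)$ if $b=2$.

\emph{Upper bound.} For $s\geq2$ and $z\geq0$ define
\[
\Lambda(s,z)=s^{a-1}\int_{4s^{\gamma b}}^{\min(z,(s/2)^b)}r^{2\eps-2}\dd r,
\]
understood as $0$ if the upper limit is below the lower one. Put
\[
m=\Lambda(H,|y|)\bigl(2+H^{-a}x\sgn y\bigr).
\]
From now on, $\Lambda$ and its derivatives are evaluated at $(H,|y|)$. The function $m$ is locally Lipschitz, and the second factor lies in $[1,3]$ because $|x|\leq\Phi^a$. Direct computation gives
\begin{equation}\label{eq:size}
\Lambda+H|\partial_s\Lambda|\leq CH^{a-1}I(H)\leq CH^\gamma\log(1+H).
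\end{equation}

Where $\Lambda>0$ we have $|y|\geq4H^{\gamma b}$. There $w=w_\Psi\asymp\Psi'^2$ and $|y|^{\eps-1}\leq H^{-(a-1)^+}$. Consequently
\[
0\leq\partial_z\Lambda\leq H^{a-1}|y|^{2\eps-2}\leq C|\Psi'|.
\]
Where $\partial_z\Lambda\neq0$ we also have $|y|\leq(H/2)^b$. There $\Psi\leq1+H/2$, so $H/4\leq\Phi\leq H$ and $|\Phi'|\leq CH^{1-a}$. Thus $|\Phi'|\partial_z\Lambda\leq Cw$. Using \eqref{eq:size}, $AH=0$ and $Ax=-\Psi'$, we conclude that
\begin{equation}\label{eq:m}
(\partial_ym)^2\leq C\min(w,\Psi'^2),\qquad
\bigl|Am+H^{-a}|\Psi'|\Lambda\bigr|\leq Cw.
\end{equation}

We claim that
\begin{equation}\label{eq:gain}
w+H^{-a}|\Psi'|\Lambda\geq c\lambda(H).
\end{equation}
This is clear for bounded $H$. Since $\gamma<1$, there is $\gamma'\in(\gamma,1)$ with $2\gamma'(b-1)<b+\gamma(b-2)$. If $|y|\leq H^{\gamma'b}$, then $w\geq cH^{-2\gamma'(b-1)}\geq c\lambda(H)$. If $|y|>H^{\gamma'b}$ and $H$ is large, then $\Lambda\geq cH^{a-1}I(H)$ and $|\Psi'|\geq cH^{1-b}$. This proves \eqref{eq:gain}.

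Let $\phi=\exp(\theta\min(m,M))$, where $\theta\in(0,1]$ is small and independent of $M$. This function is admissible. By \eqref{eq:m} we may assume $|\partial_y\log\phi|\leq\frac12|\Psi'|$. We next show that
\begin{equation}\label{eq:hardyphi}
\mu(\phi wh^2)\leq C\mu(\phi\Gamma(h))+C\cD(h),
\end{equation}
with $C$ independent of $\theta$ and $M$. Let $y_*=2\Phi(x)^{\gamma b}$ and $g=h\zeta_0(y/y_*)$. On the support of $g$ we have $|y|\geq2$, hence $\Psi''\leq0$. Integration by parts in $y$ gives
\[
\mu_2(\phi\Psi'^2g^2)=\mu_2\bigl(\partial_y(\phi\Psi'g^2)\bigr)
\leq2\mu_2(\phi|\Psi'g\,\partial_yg|)+\tfrac12\mu_2(\phi\Psi'^2g^2).
\]
Therefore $\mu_2(\phi\Psi'^2g^2)\leq16\mu_2(\phi(\partial_yg)^2)$. On $\{|y|\leq2y_*\}$ we have $\phi=1$ and $y_*^{-2}\leq Cw$. On the complement, $g=h$ and $w\leq C\Psi'^2$. Hence $\mu(\phi wh^2)\leq C\mu(\phi\Gamma(h))+C\mu(wh^2)$, and Lemma~\ref{lem:hardy} gives \eqref{eq:hardyphi}.

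Combining \eqref{eq:phi}, \eqref{eq:m} and \eqref{eq:hardyphi}, we obtain
\[
2(Lh,\phi h)\leq-(c-C\theta)\mu(\phi wh^2)-\theta\mu\bigl(\phi h^2H^{-a}|\Psi'|\Lambda\one_{\{m<M\}}\bigr)+C\cD(h).
\]
Fix $\theta$ with $C\theta\leq c/2$. By \eqref{eq:size}, for large $M$ we have $m<M$ on $\{H\leq M\}$. Also $\phi\leq C\e^{H/4}$, so $\mu(\phi)\leq C$ and $\mu(\phi\one_{\{H>M\}})\leq C\e^{-M/2}$. With \eqref{eq:gain} it follows that
\[
2(Lh,\phi h)\leq-c\lambda(M)\bigl(\mu(\phi h^2)-C\e^{-M/2}\bigr)+C\cD(h).
\]
Lemma~\ref{lem:weight} yields $\cV(t)\leq C\e^{-c\lambda(M)t}+C\e^{-M/2}$, which is the upper bound.

\emph{Lower bound.} Let $s=M^{-(a-1)^+}$ and $\omega(y)=\min(1,s\jb{y}^{1-\eps})$. Then $\omega<1$ exactly when $\jb{y}<M^{\gamma b}$. Define
\[
U=\Phi(x)+1+\int_0^y\omega\Psi',\qquad F=\zeta(U/M)\,\omega^{1/2}\e^{H/2}.
\]
We have $H-M^\gamma\leq U\leq H$. Thus for large $M$, the Lipschitz function $F$ is supported in $\{M\leq H\leq5M\}$, and $\|F\|^2\geq cM^{a+b}$. Since $\partial_yU=\omega\Psi'$ and $\partial_xU=\Phi'$,
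\[
\e^{-H}A(F^2)=\partial_y\bigl(\Phi'\,\zeta(U/M)^2(\omega-1)\bigr).
\]
So Lemma~\ref{lem:DV} applies with $W=\frac12\Phi'(\omega^{-1}-1)F$.

Consider the part of the support where $\omega<1$. It is empty unless $a>1$. On it, $\Phi\geq M/2$ and hence $|\Phi'|\leq Cs$. Therefore
\[
\e^{-H}\bigl((\partial_yF)^2+W^2\bigr)\leq C\Bigl(\omega\Psi'^2+\frac{\omega'^2}{\omega}+\frac{s^2}{\omega}\Bigr)\leq Cs\jb{y}^{\eps-1}.
\]
The integral of the last expression over $\{\jb{y}<M^{\gamma b}\}$ is at most $CsM^\gamma\leq CI(M)$. On the rest of the support, the left-hand side is at most $C\jb{y}^{2\eps-2}$. Its integral over $\{M^{\gamma b}\leq\jb{y}\leq(5M)^b\}$ is again at most $CI(M)$. As $|x|\leq(5M)^a$ on the support, we get $\lambda_F\leq C\lambda(M)$.

By \eqref{eq:stretched}, $\cV(t)\geq\e^{-6M}$ for $t\leq cM/\lambda(M)$. This is the lower bound, and it completes the proof of Theorem~\ref{thm:sharp}. \qed

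\section{Applications}

Let the hypotheses of Theorem~\ref{thm:main} hold.

\subsection{The Kolmogorov and Fokker--Planck equations}

For bounded $u_0$, the mild solution $u(t)=T_tu_0$ of $\partial_tu=Lu$ satisfies
\[
\|u(t)-\mu(u_0)\|^2\leq c_1\xi(c_2t)\|u_0\|_\osc^2.
\]
Replacing $Q$ by $-Q$ turns $L$ into $L^*$ and preserves all hypotheses. So the same bound holds for the adjoint semigroup, possibly with other constants. Let $\varrho$ be the Lebesgue density of $\mu$, and let $p_0$ be a probability density with $p_0/\varrho$ bounded. The solution $p(t)=\varrho\,T_t^*(p_0/\varrho)$ of the Fokker--Planck equation then satisfies
\[
\int_E\frac{(p(t)-\varrho)^2}{\varrho}\dd x\dd y\leq c_1\xi(c_2t)\|p_0/\varrho\|_\osc^2.
\]

\subsection{The stochastic differential equation}

Let $Z_t=(X_t,Y_t)$ be a stationary Markov solution of \eqref{eq:sde} with one-time marginal $\mu$ and transition semigroup $(T_t)_{t\geq0}$. Such a solution is constructed in \cite[Section 5.3]{BG} under the hypotheses of that paper. By duality,
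\[
\sup\bigl\{|\operatorname{Cov}(g(Z_0),f(Z_t))|:\|g\|\leq1,\ \|f\|_\osc\leq1\bigr\}=\cV(t)^{1/2}.
\]
Theorem~\ref{thm:main} thus bounds the decay of correlations, and Theorem~\ref{thm:sharp} identifies it for the model potentials.

\begin{thebibliography}{99}\small
\bibitem{ALPW} C. Andrieu, A. Lee, S. Power, A. Q. Wang, Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC, \emph{Ann. Statist.} 50 (2022).
\bibitem{BFLS} É. Bernard, M. Fathi, A. Levitt, G. Stoltz, Hypocoercivity with Schur complements, \emph{Ann. H. Lebesgue} 5 (2022).
\bibitem{BG} A. Bertram, M. Grothaus, Convergence rate for degenerate partial and stochastic differential equations via weak Poincaré inequalities, arXiv preprint, October 2021.
\bibitem{BBDGV} A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo, J. L. Vázquez, Hardy--Poincaré inequalities and applications to nonlinear diffusions, \emph{C. R. Math. Acad. Sci. Paris} 344 (2007).
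\bibitem{BDZ} E. Bouin, J. Dolbeault, L. Ziviani, $L^2$ hypocoercivity methods for kinetic Fokker--Planck equations with factorised Gibbs states, arXiv:2304.12040.
\bibitem{BM} M. Brešar, A. Mijatović, Subexponential lower bounds for $f$-ergodic Markov processes, arXiv:2403.14826.
\bibitem{BSWW} G. Brigati, G. Stoltz, A. Q. Wang, L. Wang, Explicit convergence rates of underdamped Langevin dynamics under weighted and weak Poincaré--Lions inequalities, arXiv:2407.16033.
\bibitem{CHSG} E. Camrud, D. P. Herzog, G. Stoltz, M. Gordina, Weighted $L^2$-contractivity of Langevin dynamics with singular potentials, \emph{Nonlinearity} 35 (2022).
\bibitem{Cao} C. Cao, The kinetic Fokker--Planck equation with weak confinement force, arXiv:1801.10354.
\bibitem{CGGR} P. Cattiaux, N. Gozlan, A. Guillin, C. Roberto, Functional inequalities for heavy tailed distributions and application to isoperimetry, \emph{Electron. J. Probab.} 15 (2010).
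\bibitem{CGP} Z.-Q. Chen, M. Grothaus, O. Pfohl, Hypocoercivity for Hamiltonian diffusions with singular drift, arXiv:2607.02777.
\bibitem{Dietert} H. Dietert, $L^2$-hypocoercivity for non-equilibrium kinetic equations, arXiv:2310.13456.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{GS} M. Grothaus, P. Stilgenbauer, Hypocoercivity for Kolmogorov backward evolution equations and applications, \emph{J. Funct. Anal.} 267 (2014).
\bibitem{GW} M. Grothaus, F.-Y. Wang, Weak Poincaré inequalities for convergence rate of degenerate diffusion processes, \emph{Ann. Probab.} 47 (2019).
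\bibitem{HW} S. Hu, X. Wang, Subexponential decay in kinetic Fokker--Planck equation: weak hypocoercivity, \emph{Bernoulli} 25 (2019).
\bibitem{Muck} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} 44 (1972).
\bibitem{RW} M. Röckner, F.-Y. Wang, Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups, \emph{J. Funct. Anal.} 185 (2001).
\bibitem{Villani} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no. 950.
\end{thebibliography}

\end{document}
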